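\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\eps{\varepsilon}

\begin{document}

\title{Pulsars as uncatalogued beacons: the motion of a receiver from the arrival times alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relativistic positioning with pulsars recovers the world-line of a receiver from the arrival times of the pulses, provided a catalogue supplies the periods and directions of the sources. We prove that the catalogue can be dispensed with. In flat spacetime, for every non-planar motion and almost every set of four sources at infinity, the phases read against the receiver's proper time determine the world-line, the periods and the directions, up to a Poincar\'e transformation. Three sources never suffice. The Newtonian self-calibration problem needs six, and the saving is due to time dilation. We then find the worst-case effect of a timing error $\eps$, with matching upper and lower bounds. For a slow receiver whose velocity varies by a fraction $\beta$ of the speed of light, the position error is of order $c\eps/\beta$ with four or five sources, and of order $c\eps$ with six or more. With nine or more, the order $c\eps$ is reached without a clock. Finally we consider three days of the motion of a terrestrial observatory near a solstice, with twelve evenly spread sources. To first order in a Gaussian noise, the lack of a catalogue raises the RMS position error by less than one per cent.
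\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

The idea of steering a spacecraft by pulsars is almost as old as their discovery \cite{downs}. It has since been worked out in detail \cite{sheikh,deng}, extended to users who do not know their starting position \cite{hou}, and tested in orbit (see \cite{ota,rajan} for the present status). A relativistic formulation was given by Tartaglia, Ruggiero and Capolongo \cite{nullframe}: the wave vectors of four distant sources form a null frame, and the received phases are the emission coordinates of the user. The same authors \cite{earth} applied it to three days of simulated arrival times at the Parkes observatory, and reported that continuous data give the motion of the site to a few hundred metres. Later algorithms work in curved spacetime \cite{bunandar,feng}. In all these works the sources are known in advance. As is remarked in \cite{earth}, this makes the reconstruction of the motion of the Earth circular, because the catalogued positions of the pulsars were obtained by assuming that motion.

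Two lines of research bear on unknown sources. Tarantola, Klime\v{s}, Pozo and Coll \cite{tarantola} proposed to fit the metric in emission coordinates to the data of a satellite constellation, by regularized least squares (see also \cite{coll} for two dimensions). Their constraints include the readings of the onboard clocks and the vanishing diagonal of the inverse metric, which are the two equations we shall use. In acoustics, Thrun \cite{thrun} adapted the factorization method of Tomasi and Kanade \cite{tomasi} to distant sounds of unknown direction: positions are first found up to a linear map, which is then fixed by requiring the directions to be unit vectors. Kuang, Ask, Burgess and \AA str\"om \cite{kuang} showed that this takes six sources, and fails if the motion is planar or the directions lie on a cone. For unsynchronized receivers the number is nine \cite{burgess}. The counts six and nine, and the two-step strategy, are taken from these works.

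In this paper we show that the data used in \cite{earth}, namely four trains of pulses and one clock, already determine the world-line without any catalogue. This goes below the minimum of six sources of the acoustic theory, and four is the least possible number. We also determine the order of the best achievable accuracy for every number of sources. The outcome is summarized in Table \ref{tab:summary}. To our knowledge the four-source theorem and the error bounds are new. All results are analytic, and no simulation is involved.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c}
\hline
Unknown sources & With a clock & Without a clock \\ \hline
$N\le 3$ & not determined & not determined \\
$N=4,5$ & error of order $c\eps/\beta$ & not determined \\
$N=6,7,8$ & error of order $c\eps$ & not determined \\
$N\ge 9$ & error of order $c\eps$ & error of order $c\eps$ (up to scale) \\ \hline
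\end{tabular}
\end{center}
\caption{Best worst-case accuracy for a non-planar motion of fixed shape and almost every set of directions. Here $\eps$ is the timing error and $\beta c$ is the scale of the velocity changes of the receiver.}
\label{tab:summary}
\end{table}

Section \ref{sec:method} describes the method and settles the case of exact data. Section \ref{sec:acc} deals with timing errors and with the motion of the Earth, and Section \ref{sec:conc} discusses the limits of the results.

\section{The Method}\label{sec:method}

We work in the model of \cite{earth}: spacetime is flat, and $N$ sources at infinity emit periodic plane waves.\footnote{From now on $c=1$, and the metric $\eta$ has signature $(+,-,-,-)$. Boldface letters are four-vectors, while $x,n,v,b,e$ are spatial vectors. A dot is a derivative with respect to proper time. A prime always refers to a second configuration, and $\|\cdot\|$ is the operator norm for matrices.} The source $A$ has period $T_A$ and propagation direction $n_A$. Its wave vector, and its phase at the event $\bm r=(t,x)$, are
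\beq
\bm f_A=\frac{1}{T_A}(1,n_A),\qquad X_A=\bm f_A\cdot\bm r+\varphi_A ,
\eeq
and a pulse arrives whenever $X_A$ is an integer. The receiver follows a timelike $C^2$ arc $\bm r(\tau)$, $0\le\tau\le S$, with four-velocity $\bm u$. It can tell the sources apart and count their pulses, but it knows none of the $T_A$, $n_A$, $\varphi_A$.

A world-line together with a set of sources will be called a \emph{configuration}, and the curve $s\mapsto(X_1,\dots,X_N)$ its \emph{record}. The record is \emph{timed} if $s$ is the proper time, and \emph{untimed} if $s$ is an arbitrary increasing label. We first suppose it to be known exactly, and come to discrete pulses at the end of the Section. Poincar\'e transformations, space reflections included, do not change a timed record. For an untimed record the same is true of dilations. We say that a configuration is \emph{determined} if it is unique up to these transformations.

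The motion is \emph{non-planar} if the world-line lies in no hyperplane of spacetime. Equivalently, the \emph{hodograph}, that is the curve described by $v=dx/dt$, lies in no plane. We assume this throughout.

Suppose that the $\bm f_A$ span spacetime and that a primed configuration has the same record. Put both origins at the first event, and let $F$ and $F'$ be the maps $\bm r\mapsto(\bm f_A\cdot\bm r)_A$ and $\bm r\mapsto(\bm f'_A\cdot\bm r)_A$. The vectors $F'\bm r'(s)=F\bm r(s)$ span a space of dimension four. Hence $F'$ is injective and has the same image as $F$, so that $\bm r'=\Lambda\bm r$ and $F'\Lambda=F$ for an invertible matrix $\Lambda$. Let $g=\Lambda^T\eta\Lambda$. The primed wave vectors are null, which means
\beq
g^{-1}(\bm f_A,\bm f_A)=0,\qquad A=1,\dots,N, \label{eq:null}
\eeq
where the $\bm f_A$ are read as covectors. If the record is timed we also have $\bm u'=\Lambda\bm u$, and therefore
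\beq
g(\bm u(\tau),\bm u(\tau))=1\quad\text{for all }\tau. \label{eq:clock}
\eeq
We must see when these equations force $g=\eta$. Two geometric facts are needed. The first is proved by Castelnuovo's classical method of plane sections \cite{gh}.

\medskip
\noindent\textbf{Lemma 1.} \emph{If a connected set $\Gamma\subset\mathbb R^3$ lies in no plane, the polynomials of degree at most two which vanish on $\Gamma$ form a space $W$ of dimension at most three.}
\medskip

To see this, let $Z$ be the smallest algebraic subset of complex projective 3-space containing $\Gamma$. It lies in no plane. Since $\Gamma$ is connected, $Z$ is not a disjoint union of two non-empty algebraic sets, and in particular it has no isolated points. If $Z$ is a curve its degree is at least three, because a line, a conic and two intersecting lines are planar. So, whatever the dimension of $Z$, a general plane $P$ meets $Z$ in at least three distinct points and contains no component of $Z$.

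Now regard the elements of the complexification of $W$ as quadratic forms vanishing on $Z$. A non-zero one cannot vanish on $P$. If it did, it would be the product of the equation of $P$ and a second linear form, and the latter would vanish on every component of $Z$. Restriction to $P$ is thus injective. Its values are conics through three distinct points, and these form a space of dimension $6-3=3$.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $q_p(n)$ be polynomials in $n$ which depend rationally on a parameter $p$, ranging in a semialgebraic set of dimension at most three. Suppose that no $q_p$ vanishes on the whole unit sphere. Then, for almost every choice of four directions, no $q_p$ vanishes at all four.}
\medskip

Indeed, the zeros of each $q_p$ on the sphere form a set of dimension at most one. The set of the $(p,n_1,\dots,n_4)$ with all $q_p(n_A)=0$ is therefore semialgebraic, of dimension at most $3+4=7$. Projection does not increase this dimension \cite{bcr}, whereas the quadruples of directions form a manifold of dimension eight.

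We now take four independent sources and a timed record. By (\ref{eq:clock}), the form $h=g-\eta$ vanishes on the vectors $(1,v)$ of the hodograph, so it belongs to the space $W$ of Lemma 1. For each $h\ne0$ in $W$ with $\eta+h$ invertible, consider
\beq
q_h(n)=(\eta+h)^{-1}(k,k),\qquad k=(1,-n).
\eeq
If $q_h$ vanished on the whole sphere, $(\eta+h)^{-1}$ would be proportional to $\eta^{-1}$, and $h$ to $\eta$. This is impossible, since $h(\bm u,\bm u)=0$ and $\eta(\bm u,\bm u)=1$. By Lemma 2, for almost every quadruple of directions no $h\neq0$ satisfies (\ref{eq:null}). Then $g=\eta$, and $\Lambda$ is a Lorentz transformation. If $W=0$ the conclusion holds for every independent quadruple. Once the world-line is known, the wave vector of any further source follows from its phases.

With three sources or fewer the situation is different. Their wave vectors lie in a three-dimensional Lorentzian subspace, with unit spacelike normal $\bm e$. Write $\bm r=\bm p+z\bm e$, with $\bm p$ in the subspace, and for $\lambda>1$ put
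\beq
\bm f'_A=\bm f_A/\lambda,\qquad \bm p'=\lambda\bm p,\qquad \dot z'=\sqrt{\lambda^2\,\dot{\bm p}\cdot\dot{\bm p}-1}.
\eeq
The root is real because $\dot{\bm p}\cdot\dot{\bm p}=1+\dot z^2$. The parameter $\tau$ is still the proper time, and the phases are unchanged. Since the motion is non-planar, there are two instants at which $\dot{\bm p}_1$ and $\dot{\bm p}_2$ are not parallel. For these,
\beq
\bm u'_1\cdot\bm u'_2\ \ge\ \lambda^2\left(\dot{\bm p}_1\cdot\dot{\bm p}_2-|\dot{\bm p}_1||\dot{\bm p}_2|\right),
\eeq
and the bracket is positive by the reversed Schwarz inequality. This Poincar\'e invariant is continuous and unbounded in $\lambda$, so a continuum of inequivalent world-lines has the same record. We have thus proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Fix any non-planar world-line, with arbitrary speed and acceleration. For almost every choice of $N\ge4$ directions, and for all periods, the timed record determines the world-line and the wave vectors. If the hodograph lies on no quadric, this holds whenever four of the wave vectors are independent. For $N\le3$ the world-line is never determined.}
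\medskip

The proof also gives a procedure. In \cite{earth} the matrix $\eta_{AB}=\bm f_A\cdot\bm f_B$ of four sources is computed from the catalogue. Here we obtain its inverse $\eta^{AB}$ from the equations
\beq
\sum_{A,B=1}^4\eta^{AB}\dot X_A(\tau)\dot X_B(\tau)=1, \label{eq:linear}
\eeq
which are linear in the ten unknowns and contain only the received frequencies. If the hodograph lies on no quadric, ten suitable instants are enough. Otherwise at most three parameters remain, and the four conditions $\eta_{AA}=0$ fix them. One then chooses future-directed $\bm f_A$ with scalar products $\eta_{AB}$, and
\beq
\bm r(\tau)=\sum_{A,B}\eta^{AB}\,[X_A(\tau)-X_A(0)]\,\bm f_B .
\eeq

The hypothesis of non-planarity cannot simply be omitted. Take a uniform circular motion and multiply its radius by $\lambda>1$, keeping the proper period fixed. Then $\dot t$ is multiplied by a constant $\mu\le\lambda$. Divide the time component of each $\bm f_A$ by $\mu$ and its components in the plane of the circle by $\lambda$. The last component can be chosen so that the vector is null, and the timed record is unchanged, however large $N$ is.

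Without a clock only (\ref{eq:null}) is available. If the sphere is the only quadric through the $n_A$, this equation makes $g$ proportional to $\eta$, and the configuration is determined. If there is a second quadric, with quadratic form $H$, then $g^{-1}=\eta^{-1}+\lambda H$ is Lorentzian for small $\lambda$, satisfies (\ref{eq:null}), and is not proportional to $\eta^{-1}$. A corresponding $\Lambda$ near the identity gives an inequivalent configuration with the same record. Quadratic polynomials restricted to the sphere form a space of dimension nine, so eight sources never suffice, and almost every set of nine does. This is the spacetime form of the count in \cite{burgess}.

It remains to pass from pulses to phases. We use the \emph{chord frame}, in which the first event is the origin and the last one is $(D,0)$. Suppose the proper acceleration is at most $a$, and put $\beta=aS$. On the unit hyperboloid $\bm u$ travels a distance at most $\beta$, so $\bm u(\tau)\cdot\bm u(\tau_1)\le\cosh\beta$. Integration over $\tau_1$ gives $D\dot t\le S\cosh\beta$, and $D\ge S$. Moreover $\ddot t=\dot x\cdot\ddot x/\dot t$, whence $a^2\ge|\ddot x|^2-\ddot t^{\,2}\ge|\ddot x|^2/\dot t^{\,2}$. Altogether
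\beq
\dot t\le\cosh\beta,\qquad|\dot x|\le\sinh\beta,\qquad|\ddot x|\le a\cosh\beta,\qquad|\ddot t|\le a\sinh\beta. \label{eq:kin}
\eeq
In particular $T_A|\dot X_A|\le e^\beta$ and $T_A|\ddot X_A|\le ae^\beta$. Suppose that numbered pulses of each source are timed with error at most $\eps_0$, at intervals of at most $\tau_0$. The linear interpolation used in \cite{earth} then gives $T_AX_A(\tau)$ with an error at most
\beq
e^\beta\left(\eps_0+a\tau_0^2/8\right).
\eeq
For a terrestrial site and $\tau_0=10$ s the second term is below half a metre. A receiver with no clock can use the counts themselves, and obtains an untimed record with error at most $T_A/2$.

\section{Accuracy of the Reconstruction}\label{sec:acc}

In order to measure the effect of such errors, we call a primed configuration an \emph{$\eps$-rival} of the true one if
\beq
T_A\,|X'_A(s)-X_A(s)|\le\eps\quad\text{for all }A\text{ and }s.
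\eeq
Each configuration is described in its own chord frame. For timed records, $s=\tau$ and the rival must also have proper acceleration at most $a$. Some such bound is needed, since a small and rapid oscillation alters the proper time while hardly showing in the phases. For untimed records the rival is unrestricted, and we dilate it so that $D'=D$. We define
\beq
E(\eps)=\sup_{\eps\text{-rivals}}\ \min_{J\in O(3)}\ \max_s\ \big(|t'-t|+|Jx'-x|\big).
\eeq
This is the usual measure of optimal recovery \cite{micchelli}. If the $T_AX_A$ are measured to within $\eps/2$, \emph{every} configuration which fits the data is within $E(\eps)$ of the truth. Conversely, the mean of the true record and the record of a rival is a possible measurement for both, so \emph{any} procedure errs on one of them by at least half their distance.

The size and the thickness of the path are
\beq
R=\max_s|x(s)|,\qquad w=\min_{|e|=1}\max_s|e\cdot x(s)| ,
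\eeq
and $w>0$ because the motion is non-planar. To display the dependence on speed we write
\beq
x(\tau)=\beta S\,\xi(\theta),\qquad\theta=\tau/S,\qquad\xi(0)=\xi(1)=0,\qquad|d^2\xi/d\theta^2|\le\tfrac12 . \label{eq:shape}
\eeq
Every world-line has this form, with $a=2\max|\ddot x|$. We call $\xi$ its \emph{shape}. For a fixed shape, $R$ and $w$ are constant multiples of $\beta S$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Fix a non-planar shape. For almost every choice of $N$ directions there are constants $\kappa,C>0$, depending only on the shape and on the directions, for which the following holds.}
\begin{itemize}
\item[a)] \emph{For a timed record with $N=4$ or $5$, $\beta\le\kappa$ and $\eps\le\kappa\beta^2S$, we have $\kappa\eps/\beta\le E(\eps)\le C\eps/\beta$.}
\item[b)] \emph{For a timed record with $N\ge6$, $\beta\le\kappa$ and $\eps\le\kappa\beta S$, we have $\kappa\eps\le E(\eps)\le C\eps$.}
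\item[c)] \emph{For an untimed record with $N\ge9$ and $\eps\le\kappa w$, we have $E(\eps)\le C\eps R/w$. Here the speed is arbitrary and the constants depend on the directions only. For small $\eps$ we also have $E(\eps)\ge\eps\max\{1,\,2mR/(3w)\}$, where $m=\min_A|n_A\cdot e|$ and $e$ is a direction which realizes $w$.}
\end{itemize}

In the proof, $\kappa$, $C$ and the constants implied by $O(\cdot)$ have the dependence just stated, and may change from line to line. We begin with two steps common to all cases.

The first step eliminates the periods. Let $y_A=t-n_A\cdot x=T_A[X_A-X_A(0)]$, which increases from $0$ to $D$, and define $y'_A$ in the same way. Put $\chi=y'_A/D'\in[0,1]$ and $d_A=T_A(X'_A-X_A)$. By the definition of $\chi$,
\[
y_A+d_A(s)-d_A(0)=\chi\,[D+d_A({\rm end})-d_A(0)].
\]
Thus $\chi D-y_A=d_A(s)-(1-\chi)d_A(0)-\chi d_A({\rm end})$, and
\beq
\left|\frac{D}{D'}\,y'_A-y_A\right|\le2\eps. \label{eq:norm}
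\eeq

The second step relates the two sets of directions. Let $\gamma$ be the minimum, over unit vectors $e$, of the standard deviation of the $N$ numbers $n_A\cdot e$. It is positive unless the $n_A$ lie on a circle. Define $\gamma'$ likewise. Taking a standard deviation over $A$ shows that, for a number $\psi$ and a vector $z$,
\beq
\max_A|\psi-n'_A\cdot z|\le\alpha\quad\Longrightarrow\quad|z|\le\alpha/\gamma',\qquad|\psi|\le\alpha+\alpha/\gamma'. \label{eq:gdop}
\eeq

\noindent\textbf{Lemma 3.} \emph{Suppose that, for some function $\psi$ and for all $A$ and $s$,}
\beq
|\psi(s)-n'_A\cdot x'(s)+n_A\cdot x(s)|\le\eps_1\le\gamma w/4. \label{eq:hyp}
\eeq
\emph{Then there are a matrix $L$ and a vector $b$, with $b=0$ if $\psi=0$, such that}
\beq
L^Tn'_A=n_A+b+\rho_A,\quad|\rho_A|\le\frac{\sqrt3\,\eps_1}{w},\quad\|L\|\le\frac{\sqrt3\,R'}{w},\quad\|L^{-1}\|\le\frac2\gamma,\quad\gamma'\ge\frac{\gamma}{2\|L\|}. \label{eq:affine}
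\eeq

In fact, by the definition of $w$ the convex hull of the points $\pm x(s)$ contains the ball of radius $w$. Each Cartesian unit vector is therefore a finite sum $e_k=\sum_jc_{kj}x(s_j)$ with $\sum_j|c_{kj}|\le1/w$. Define $Le_k=\sum_jc_{kj}x'(s_j)$ and $b_k=\sum_jc_{kj}\psi(s_j)$. The bound on $\|L\|$ is immediate, and the same combination of the inequalities (\ref{eq:hyp}) bounds each component of $\rho_A$ by $\eps_1/w$. For any vector $e$, the numbers $n'_A\cdot Le=(n_A+b+\rho_A)\cdot e$ have standard deviation at least $\gamma|e|/2$ and at most $|Le|$. This gives the last two inequalities.

\subsection{User without a clock}\label{ssec:noclock}

We prove c), assuming that the sphere is the only quadric through the $n_A$. Since $D'=D$, eq. (\ref{eq:norm}) gives (\ref{eq:hyp}) with $\psi=t'-t$ and $\eps_1=2\eps$. Put $G=(L^TL)^{-1}$ and $\alpha=\eps/w$. The $n'_A$ are unit vectors, so the polynomial
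\beq
Q(z)=(z+b)^TG(z+b)-1
\eeq
vanishes at the points $n_A+\rho_A$. Hence $|Q(n_A)|\le C\alpha\|Q\|$, where $\|Q\|$ is the norm of the coefficients. The kernel of the linear map $Q\mapsto(Q(n_A))_A$ is spanned by $|z|^2-1$. It follows that $Q=k(|z|^2-1)+Q_1$ with $\|Q_1\|\le C\alpha\|Q\|$, and for small $\alpha$ this implies $\|Q_1\|\le C\alpha|k|$.

We compare coefficients. The quadratic terms give $G=k[I+O(\alpha)]$, so $k>0$. The linear terms then give $b=O(\alpha)$, and the constant term gives $k=1+O(\alpha)$. Thus $L$ is orthogonal up to $O(\alpha)$. After an orthogonal change of the primed axes we have $n'_A=n_A+O(\alpha)$ and $\gamma'\ge\gamma/4$, and (\ref{eq:hyp}) becomes
\beq
|(t'-t)-n'_A\cdot(x'-x)|\le2\eps+C\alpha R .
\eeq
By (\ref{eq:gdop}), and because $R\ge w$, we obtain $E(\eps)\le C\eps R/w$.

For the lower bound take $t'=t$ and $x'=(1+\lambda)x$, with the same $T_A$ and $\varphi_A$. For small $\lambda>0$ this curve is timelike, and its distance from the true one is $\lambda R$. If the directions are kept fixed, it is an $\eps$-rival for $\lambda=\eps/R$. If $m>0$ we may instead divide by $1+\lambda$ the part of each $n_A$ orthogonal to $e$, and restore the unit length by changing the component along $e$, keeping its sign. Then
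\[
(1+\lambda)^2(n'_A\cdot e)^2=(n_A\cdot e)^2+2\lambda+\lambda^2,
\]
so that $|n'_A\cdot x'-n_A\cdot x|\le3\lambda w/(2m)$ for $\lambda\le1$. The choice $\lambda=2m\eps/(3w)$ completes the proof of c).

\subsection{User with a clock}\label{ssec:clock}

We turn to a) and b), and first compare the time dilations of the two world-lines. If $d(0)=0$, $|z|\le Z$ and $|\dot z|\le Z/S$, an integration by parts gives
\beq
\Big|\int_0^\tau z\cdot\dot d\;d\tau\Big|\le2Z\max|d|. \label{eq:parts}
\eeq
Let $\Delta=\min_J\max_\tau|Jx'-x|$, and orient the primed axes so that the minimum occurs at $J=I$. From $\dot t^2=1+|\dot x|^2$ we have
\[
\dot t'-\dot t=z\cdot(\dot x'-\dot x),\qquad z=\frac{\dot x'+\dot x}{\dot t'+\dot t}.
\]
By (\ref{eq:kin}), we may apply (\ref{eq:parts}) to $z$ with $Z=C\beta$, and to $z-\frac12(\dot x'+\dot x)$ with $Z=C\beta^3$. Therefore, with an absolute constant $C_0$,
\beq
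|t'-t|\le C_0\beta\Delta,\qquad t'-t=\frac12\int_0^\tau\big(|\dot x'|^2-|\dot x|^2\big)d\tau+O(\beta^3\Delta). \label{eq:dil}
\eeq

In particular $|D'-D|\le C_0\beta\Delta$. Eq. (\ref{eq:norm}) gives $|y'_A-y_A|\le2\eps+|D'-D|$, so the first inequality in (\ref{eq:hyp}) holds with
\beq
\psi=0,\qquad\eps_1=2\eps+2C_0\beta\Delta. \label{eq:eps1}
\eeq
By (\ref{eq:kin}), both $R'$ and $\Delta$ are $O(\beta S)$. Hence $\eps_1/w\le C[\eps/(\beta S)+\beta]$ is small, and Lemma 3 applies with $b=0$. It shows that $\|L\|$, $\|L^{-1}\|$ and $1/\gamma'$ are bounded. Thus $G=(L^TL)^{-1}$ lies in a fixed compact set $\mathcal K$ of positive matrices. We write $\delta=\|G-I\|$.

From (\ref{eq:hyp}) and (\ref{eq:affine}) we have $n'_A\cdot(x'-Lx)=O(\eps_1)$, and then by (\ref{eq:gdop})
\beq
x'=Lx+O(\eps_1). \label{eq:xL}
\eeq
Since $L$ is an orthogonal matrix times $G^{-1/2}$, this gives $\Delta\le C(\eps_1+\delta\beta S)$. We insert (\ref{eq:eps1}) and, $\beta$ being small, absorb the term $\beta\Delta$ in the left-hand side:
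\beq
\Delta\le C(\eps+\delta\beta S),\qquad\eps_1\le C(\eps+\delta\beta^2S). \label{eq:Delta}
\eeq
It remains to bound $\delta$. The condition $|n'_A|=1$ reads $(n_A+\rho_A)^TG(n_A+\rho_A)=1$, whence
\beq
\max_A|n_A^T(G-I)n_A|\le C\,\frac{\eps_1}{w}\le C\Big(\frac{\eps}{\beta S}+\beta\delta\Big). \label{eq:sky}
\eeq

For almost every set of $N\ge6$ directions, no symmetric matrix $B\ne0$ has all $n_A^TBn_A=0$. The left-hand side of (\ref{eq:sky}) is then a norm of $G-I$. For small $\beta$ we get $\delta\le C\eps/(\beta S)$, and (\ref{eq:Delta}) and (\ref{eq:dil}) give the upper bound in b).

With four or five sources (\ref{eq:sky}) is not enough, and the missing information comes from the time dilation. Let $\zeta=d\xi/d\theta$, and define on symmetric matrices the seminorm
\beq
\nu(B)=\min_{p\in\mathbb R,\ b\in\mathbb R^3}\ \max_{0\le\theta\le1}\Big|\int_0^\theta\zeta^TB\zeta\,d\theta-p\,\theta-b\cdot\xi(\theta)\Big| .
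\eeq
We evaluate $t'-t$ in two ways. First, $|\dot x'|^2-|L\dot x|^2=(\dot x'+L\dot x)\cdot(\dot x'-L\dot x)$. By (\ref{eq:parts}) and (\ref{eq:xL}) the integral of this expression is $O(\beta\eps_1)$. Since also $\beta^3\Delta=O(\beta\eps_1)$, eq. (\ref{eq:dil}) becomes
\beq
t'-t=\frac{\beta^2S}{2}\int_0^\theta\zeta^T(G^{-1}-I)\zeta\,d\theta+O(\beta\eps_1). \label{eq:way1}
\eeq
Secondly, let $\bar n$ and $V$ be the mean and the covariance matrix of the $n'_A$. The weights $c_A=[1-\bar n^TV^{-1}(n'_A-\bar n)]/N$ satisfy $\sum c_A=1$ and $\sum c_An'_A=0$, and they are bounded because $1/\gamma'$ is. By (\ref{eq:norm}),
\[
t'=\sum_Ac_Ay'_A=\frac{D'}{D}\Big(t-\sum_Ac_A\,n_A\cdot x\Big)+O(\eps).
\]
Here $p=D'/D-1=O(\beta\Delta/S)$ and $t=\tau+O(\beta^2S)$. So, for a constant vector $b$,
\beq
t'-t=p\,\tau+b\cdot x+O(\eps+\beta^3\Delta). \label{eq:way2}
\eeq
Comparing (\ref{eq:way1}) with (\ref{eq:way2}), and using (\ref{eq:Delta}), we find
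\beq
\nu(G^{-1}-I)\le C\,\frac{\eps+\beta\eps_1}{\beta^2S}\le C\Big(\frac{\eps}{\beta^2S}+\beta\delta\Big). \label{eq:nu}
\eeq

We now show that (\ref{eq:sky}) and (\ref{eq:nu}) together control $\delta$. The kernel $W_2$ of $\nu$ consists of the quadratic parts of the polynomials of degree at most two which vanish on the curve $\zeta$. This curve lies in no plane, since its mean is zero and $\xi$ spans $\mathbb R^3$. By Lemma 1, $\dim W_2\le3$. We apply Lemma 2 to the two families
\[
n^TBn\qquad\text{and}\qquad n^T(I+B)^{-1}n-1,\qquad 0\ne B\in W_2,
\]
the second one restricted to $I+B>0$. None of these polynomials vanishes on the whole sphere. For almost every choice of directions, the first family then shows that $\max_A|n_A^TBn_A|+\nu(B)$ is a norm. The second shows that the continuous function
\beq
\Phi(G)=\max_A|n_A^T(G-I)n_A|+\nu(G^{-1}-I)
\eeq
vanishes at no positive matrix other than $I$. Near $I$ we have $G^{-1}-I=-(G-I)+O(\delta^2)$, so the first property gives $\Phi(G)\ge\kappa\delta$ there. The second property and compactness extend this inequality to all of $\mathcal K$. For small $\beta$, eqs. (\ref{eq:sky}) and (\ref{eq:nu}) now give $\delta\le C\eps/(\beta^2S)$. By (\ref{eq:Delta}) and (\ref{eq:dil}), $E(\eps)\le C\eps/\beta$.

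Finally we construct the rivals which give the lower bounds. In both cases we prescribe $x'(\tau)$, obtain $t'$ from $\dot t'^2=1+|\dot x'|^2$, and keep the $T_A$ and $\varphi_A$.

For b), keep the directions and take $x'=(1+\lambda)x$ with $0<\lambda\le1$. By (\ref{eq:shape}) the proper acceleration is at most $a$. By (\ref{eq:dil}) each $T_AX_A$ changes by at most $C\lambda R$, while the distance is at least $\lambda R$. With $\lambda=\eps/(CR)$ we get $E(\eps)\ge\kappa\eps$.

For a), since $N\le5$ there is a symmetric $B$ with $\|B\|=1$ and all $n_A^TBn_A=0$. For $0<\lambda\le\frac12$ put
\beq
U=(I+\lambda B)^{-1/2},\qquad x'=Ux,\qquad n'_A=U^{-1}n_A. \label{eq:flex}
\eeq
The $n'_A$ are unit vectors and $n'_A\cdot x'=n_A\cdot x$. This is the cone degeneracy of \cite{kuang}, and with absolute time it could not be detected at all. Here each $T_AX_A$ changes by $t'-t$, which by (\ref{eq:dil}) is at most $C\lambda\beta^2S$. The proper acceleration is at most $a$, because $\|U\|\le\sqrt2$. For every orthogonal $J$,
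\[
\max_\tau|JUx-x|\ge w\,\|JU-I\|\ge w\,\|U-I\|\ge w\lambda/3 .
\]
With $\lambda=\eps/(C\beta^2S)$ we get $E(\eps)\ge\kappa\eps/\beta$, and Theorem 2 is proved.

\subsection{The motion of the Earth}\label{ssec:earth}

Let us idealize the velocity of a terrestrial observatory as the sum of two uniform circular motions,
\beq
v=V_1(e_1\cos\Omega t+e_2\sin\Omega t)+V_2\big(e_1\cos(\omega t+\phi)+e_3\sin(\omega t+\phi)\big).
\eeq
Here $\Omega$ and $\omega$ are the annual and the daily frequency, and $e_1$ points to the equinox. The unit vectors $e_2$ and $e_3$ are orthogonal to $e_1$ and lie in the ecliptic and in the equator respectively, so the three are independent.

Suppose that $v^TBv+b\cdot v+b_0$ vanishes during some interval. It is a trigonometric sum with the distinct frequencies $0,\Omega,2\Omega,\omega-\Omega,\omega,\omega+\Omega,2\omega$, so each term vanishes. With $B_{jk}=e_j^TBe_k$, the terms in $\omega\pm\Omega$ give $B_{11}=B_{12}=B_{13}=B_{23}=0$. Those in $2\Omega$ and $2\omega$ give $B_{22}=B_{33}=B_{11}$. Hence $B=0$, and the remaining terms give $b=0$ and $b_0=0$. The hodograph thus lies on no quadric. By Theorem 1, the exact record of any null frame, such as that of the four pulsars of \cite{earth}, determines this motion through the linear system (\ref{eq:linear}). The circularity mentioned in the Introduction is therefore removed in principle.

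In practice four pulsars are too few for a short run. The time dilation accumulated in the chord frame over three days is about $0.5\,\mu$s, which is less than the $1\,\mu$s noise assumed in \cite{earth}. Errors of that size can hide a sizeable deformation (\ref{eq:flex}). We therefore take more sources, and compute what the lack of a catalogue costs when the errors are random. As in the usual analysis of the dilution of precision, we work to first order in the noise.

Let the $T_AX_A$ be measured at $M$ events, with independent Gaussian errors of variance $\sigma^2$. No use is made of the proper times of these events. We choose the frame in which the events have zero mean and $t_i$ is uncorrelated with $x_i$. It exists because their positive definite covariance can be diagonalized together with $\eta$. Let $s_t^2$ be the variance of the $t_i$, and let $\Sigma$ be the covariance of the $x_i$, with trace $R_2^2$ and least eigenvalue $w_2^2$. We suppose that, in this frame, polynomials of degree at most four have the same mean over the $n_A$ as over the sphere. The twelve vertices of an icosahedron have this property \cite{dgs}.

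When the sources are known, the normal matrix at each event is $N\,{\rm diag}(1,\frac13,\frac13,\frac13)$, and the mean square position error is $9\sigma^2/N$. When they are unknown, the linearized equations are
\beq
T_A\,\delta X_{Ai}=\delta t_i-n_A\cdot\delta x_i+\alpha_A+\mu_A(t_i-n_A\cdot x_i)-\delta n_A\cdot x_i,\qquad n_A\cdot\delta n_A=0,
\eeq
where $\alpha_A$ and $\mu_A$ correct the phase and the frequency of the source. We split every series indexed by $i$ into its orthogonal projection on the five series $1,t_i,x_i$ and a remainder. The source corrections do not appear in the remainders. These are estimated as if the sources were known, and contribute $(1-5/M)\,9\sigma^2/N$ to the mean square error.

The projection of $(\delta t_i,\delta x_i)$ is an affine function of the event. Translations, boosts, rotations and the dilation are unobservable, and we use them to bring it to the form $\delta t=b\cdot x$, $\delta x=Bx$, with $B$ symmetric. In the projection of $T_A\delta X_{Ai}$ the coefficient of $t$ is then $\mu_A$, and that of $x$ is $b-Bn_A-\mu_An_A-\delta n_A$. Adding the first to the scalar product of the second with $n_A$ eliminates the source corrections, and leaves
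\beq
z_A=b\cdot n_A-n_A^TBn_A .
\eeq
The measured $z_A$ are independent, with variance
\beq
\frac{\sigma^2}{M}\big(s_t^{-2}+n_A^T\Sigma^{-1}n_A\big)\le\sigma_z^2\doteq\frac{\sigma^2}{M}\big(s_t^{-2}+w_2^{-2}\big).
\eeq
On the sphere, the mean of $n^TBn$ is ${\rm tr}B/3$, the mean of $(n^TBn)\,nn^T$ is $(I\,{\rm tr}B+2B)/15$, and odd moments vanish. Hence
\beq
\hat B=-\frac1N\sum_Az_AK_A,\qquad K_A=\frac{15}{2}\,n_An_A^T-\frac32\,I,
\eeq
is an unbiased estimate of $B$. The mean of $K_A^2=\frac{135}{4}n_An_A^T+\frac94I$ is $\frac{27}{2}I$. The contribution of the projection to the mean square error is the expectation of ${\rm tr}[(\hat B-B)\Sigma(\hat B-B)]$, which is thus at most $27\sigma_z^2R_2^2/(2N)$. Adding the two orthogonal contributions, we obtain
\beq
\frac{\text{mean square error without a catalogue}}{\text{mean square error with an exact catalogue}}\ \le\ 1+\frac{3R_2^2}{2M}\Big(\frac1{w_2^2}+\frac1{s_t^2}\Big). \label{eq:ratio}
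\eeq

We evaluate (\ref{eq:ratio}) for the site, duration, sampling and noise of \cite{earth}: Parkes, three days, one event every 10 s ($M\simeq2.6\times10^4$) and $\sigma=1\,\mu$s. We place the run near a solstice. The fall towards the Sun, at $5.9\times10^{-3}\,{\rm m/s^2}$, has an RMS amplitude of $1.5\times10^4$ km. The daily circle has a radius of $5.3\times10^3$ km, and its RMS excursion out of the ecliptic is $1.5\times10^3$ km. So $R_2/w_2$ is about 11, and the term in $s_t$ is negligible. Even with $R_2/w_2=15$, the right-hand side of (\ref{eq:ratio}) is $1.013$.

With twelve sources and an exact catalogue the RMS error per event is $3\sigma/\sqrt{12}\simeq260$ m. Without the catalogue it exceeds this value by less than one per cent. Near an equinox the Sun lies in the plane of the daily circle, a three-day arc is almost planar, and the bound is much weaker.

\section{Conclusions}\label{sec:conc}

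We have shown that the periods and directions of the sources, which the null frame method takes from a catalogue, are contained in the arrival times themselves. Four generic sources and a clock determine any non-planar world-line, and three do not. With four or five sources the calibration rests on time dilation, and no processing of the data can avoid a worst-case amplification of the errors by the factor $1/\beta$. A sixth source removes this factor, and with nine the same order of accuracy is reached without a clock. In the terrestrial example of \cite{earth}, twelve evenly spread sources of unknown period and direction give, to first order in the noise, the accuracy of a few hundred metres reported there for four known ones.

As in \cite{earth}, what is obtained is a self-positioning. The location of the initial event with respect to the Solar System must come from elsewhere. Without a catalogue, so must the orientation of the axes and the velocity of the chord frame, and without a clock so must the unit of length.

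The constants of Theorem 2 have not been evaluated, and they deteriorate near degenerate motions and directions. The upper bounds apply to any configuration which fits the data, but we have not studied the cost of finding one. We have also kept the idealizations of \cite{earth}: flat spacetime, constant periods and sources which never set. Gravitational and plasma delays, spin-down and clock drift are covered only to the extent that they can be counted in $\eps$. This matters most for four or five sources, since in the Solar System the gravitational redshift is comparable with the kinematic time dilation and would have to be modelled. Treating these effects as further unknowns, and allowing for artificial emitters at a finite distance, remain open problems.

\end{document}
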